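\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\series}[1]{#1\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\BAC}{\textsf{BAC}}
\newcommand{\D}{\mathsf D}

\title{Algebras of series from algebras of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{product rule} $P$ expresses the derivatives of a product of two formal series through the factors and their derivatives. Clemente (LICS 2026) proved that the resulting product is bilinear, associative, and commutative exactly when $P$ satisfies three polynomial identities, and that equivalence of the associated automata is then decidable.

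We give a simpler proof of both theorems, in full generality. We read $P$ as a multiplication of \emph{pairs}. The three identities become the algebra axioms for pairs, and one induction on words embeds series into a product of algebras of iterated pairs. No bisimulation and no induction on equational derivations is needed. Beyond elementary algebra we use only Hilbert's basis theorem, to show that the equivalence algorithm halts.
\end{abstract}

\section{Introduction}

\paragraph{Products of series.}
Fix a finite nonempty alphabet $\Sigma$. The functions $f : \Sigma^* \to \Q$, called \emph{series}, form a vector space $\series\Q$, on which each letter $a$ acts by the \emph{left derivative} $(\delta_a f)(w) := f(aw)$. Several classical ways of multiplying series are specified by equations of the shape
\begin{equation}\tag{$*$}\label{eq:rule}
  (f * g)(\e) = f(\e)\, g(\e),
  \qquad
  \delta_a (f * g) = P(f, \delta_a f, g, \delta_a g) \quad (a \in \Sigma).
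\end{equation}
Here the \emph{product rule} $P(x, \dot x, y, \dot y)$ is a term built from its four variables with zero, scalar multiples, sums, and products, and the operation $*$ is called the \emph{$P$-product}. The rules $\dot x \dot y$, $\dot x y + x \dot y$, and $\dot x y + x \dot y + \dot x \dot y$ give the Hadamard, shuffle, and infiltration products. These three are bilinear, associative, and commutative (\BAC), but a general $P$-product need have none of these properties.

\paragraph{Automata.}
Each \BAC\ $P$-product comes with a class of \emph{polynomial $P$-automata}. Their states are polynomials, and their transitions are given on variables and extended to products according to $P$. Two questions arise: whether this extension is well defined, and whether one can decide if two automata recognise the same series.

Clemente~\cite{Cle26} determined all \BAC\ $P$-products and answered both questions positively. The obstacle to a direct proof is a circularity. To derive one law for $*$ from~\eqref{eq:rule}, one has to rearrange the term $P$, and this may take all the laws at once. In~\cite{Cle26} the circle is broken by a bisimulation relating the values of all equivalent terms, which is verified along the congruence generated by the axioms. A similar argument is then made for automata. We set ourselves the following task.
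\begin{quote}\centering
  \textbf{Challenge}\\
  \textsc{Obtain these results without analysing the congruence on terms.}
\end{quote}

\subsection{Main results}

The three statements below are due to Clemente~\cite{Cle26}. Our contribution is their proof.

\paragraph{Characterisation.}
Write $u \approx v$ when the terms $u, v$ expand to the same polynomial in commuting variables. A product rule is \emph{special} if
\begin{align}
  \tag{$P$-add}\label{eq:add}
  P(x + y, \dot x + \dot y, z, \dot z) &\approx P(x, \dot x, z, \dot z) + P(y, \dot y, z, \dot z), \\
  \tag{$P$-assoc}\label{eq:assoc}
  P(x, \dot x, yz, P(y, \dot y, z, \dot z)) &\approx P(xy, P(x, \dot x, y, \dot y), z, \dot z), \\
  \tag{$P$-comm}\label{eq:comm}
  P(x, \dot x, y, \dot y) &\approx P(y, \dot y, x, \dot x).
\end{align}

\begin{theorem}[Characterisation]\label{thm:char}
  The $P$-product is \BAC\ exactly when $P$ is special.
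\end{theorem}

\begin{corollary}[Classification]\label{cor:class}
  The $P$-product is \BAC\ exactly when, for some $\alpha, \beta, \gamma \in \Q$,
  \[
    P \approx \alpha\, xy + \beta\, (x \dot y + \dot x y) + \gamma\, \dot x \dot y
    \qquad\text{and}\qquad
    \alpha\gamma = \beta(\beta - 1).
  \]
\end{corollary}

The idea is to let $P$ multiply pairs: $(x, \dot x)(y, \dot y) := (xy, P(x, \dot x, y, \dot y))$. This turns any vector space $A$ with a binary operation into another one, $\D A$. The three identities say that $\D$ preserves the \BAC\ property. Moreover, for \emph{every} rule $P$ there are homomorphisms
\[
  \D\Q \;\twoheadleftarrow\; \series\Q \;\hookrightarrow\; \prod_{w \in \Sigma^*} \D^{|w|}\Q.
\]
The surjection gives necessity and the injection gives sufficiency. There is no circularity, because the two maps are constructed without using any law of $*$.

\paragraph{The equivalence problem.}
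The same construction, applied to polynomials instead of series, gives the second theorem. The automata are defined in \S\ref{sec:automata}.

\begin{theorem}[Decidability]\label{thm:dec}
  If the $P$-product is \BAC, then one can decide whether two finite-variable polynomial $P$-automata over a finite alphabet recognise the same series.
\end{theorem}

Table~\ref{tab:comparison} compares the two proofs. No result of~\cite{Cle26} is used in ours.

\begin{table}[ht]
  \centering\small
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{p{2.5cm}|p{6.6cm}|p{4.9cm}}
    step & in~\cite{Cle26} & here \\
    \hline\hline
    sufficiency & a bisimulation, checked for each axiom generating the congruence on terms & an embedding into a product of \BAC\ algebras \\
    classification & comparison of eight coefficients of polynomials in six variables & two triple products in $\Q^2$ \\
    transitions on polynomials & an invariance lemma, again checked for each axiom & substitution of pairs for variables \\
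    zeroness & a homomorphism lemma for automata, ideal compatibility of $P$, a four-part lemma on ideal chains, an ideal membership algorithm & kernels of homomorphisms are ideals; exhaustive search \\
    termination & Hilbert's basis theorem & Hilbert's basis theorem
  \end{tabular}
  \caption{The ingredients of the two proofs.}
  \label{tab:comparison}
\end{table}

\subsection{Additional results}

The invariance and homomorphism properties of automata, which are steps of the proof in~\cite{Cle26}, become short consequences of ours (Remark~\ref{rem:terms}). The argument also applies unchanged when each letter has its own product rule, an extension anticipated in~\cite{Cle26} (Remark~\ref{rem:letters}).

\subsection{Related work}

The closest work is~\cite{Cle26}, and we know of no other proof of its theorems in this generality. We take all definitions concerning products and automata from there. Our proof of necessity is Clemente's constant-term argument, restated as a surjection. Earlier, Boreale and Gorla~\cite{BG21} treated product rules over one letter, taking the algebra laws as a hypothesis. Duchamp, Flouret, Laugerotte, and Luque~\cite[\S4]{DFLL01} classified the associative products in a family defined by duality. The commutative ones among them are the case $\alpha = 0$ of Corollary~\ref{cor:class}.

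\paragraph{Operators as homomorphisms.}
Pairs are a classical device: $d$ is a derivation precisely when $f \mapsto (f, df)$ is a homomorphism into the dual numbers. Buium~\cite{Bui97} studies and classifies operators with more general sum and product rules. Moosa and Scanlon~\cite[\S3]{MS14} encode generalised Leibniz rules as homomorphisms $A \to \mathcal D(A)$, and note that composing operators corresponds to iterating the construction. We borrow both ideas, and the letter $\D$. In a related spirit, Garner and Street~\cite{GS15} derive weighted Hurwitz products of sequences from coalgebras. What we add is the observation that the encoding needs no algebraic laws, so that it can serve to \emph{prove} them.

\paragraph{Coalgebraic perspective.}
Bonsangue, Hansen, Kurz, and Rot~\cite[Theorem~4.3]{BHKR15} show that a distributive law which preserves a set of equations descends to the quotient monad. This offers another route to sufficiency, as pointed out in~\cite{BCG24,Cle26}. Lemma~\ref{lem:pairs} below can be seen as a concrete form of the preservation condition, but we need none of that theory.

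\paragraph{Hilbert's method.}
Deciding zeroness by the basis theorem is a well-established technique~\cite{NY99,BDSW17,BG21,Cle24}, and our termination argument is the usual one. Replacing ideal membership tests by a search for witnesses is also known; see, e.g.,~\cite[Remark~33]{GL24}.

\paragraph{Organisation.}
After the preliminaries in \S\ref{sec:prelim}, we introduce pairs for an arbitrary rule in \S\ref{sec:general}. The main results are proved in \S\ref{sec:special}, and \S\ref{sec:future} lists two further directions.

\section{Preliminaries}\label{sec:prelim}

A \emph{prealgebra} is a $\Q$-vector space with an arbitrary binary operation, written as multiplication. A \emph{homomorphism} is a linear map that preserves multiplication. Terms can be evaluated in any prealgebra, and homomorphisms commute with evaluation. We fix a product rule $P$ and regard $\series\Q$ as a prealgebra under the $P$-product, about which we use nothing but~\eqref{eq:rule}.\footnote{For completeness, \eqref{eq:rule} has exactly one solution. Let $S_n$ be the space of functions on words of length at most $n$, so that $S_0 = \Q$. Given a product on $S_n$, \eqref{eq:rule} defines one on $S_{n+1}$, with $P$ evaluated in $S_n$. By induction the restrictions $S_{n+1} \to S_n$ are homomorphisms, so these products glue to a solution. By induction again, every solution restricts to them.}

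A prealgebra is \BAC\ if it satisfies the laws
\[
  (x + y)z = xz + yz, \qquad x(yz) = (xy)z, \qquad xy = yx.
\]
These imply bilinearity, because additive maps between $\Q$-vector spaces are linear. No unit is required. We recall three elementary facts.
\begin{itemize}
  \item[(F1)] Laws are inherited by homomorphic images, subalgebras, and direct products.
  \item[(F2)] Let $\Q[X]_0$ consist of the polynomials over $X$ with zero constant term. Every map from $X$ to a \BAC\ algebra extends uniquely, by substitution, to a homomorphism on $\Q[X]_0$.
  \item[(F3)] If $u \approx v$, then the law $u = v$ holds in every \BAC\ algebra, by (F2). If the law $u = v$ holds in $\Q$, then $u \approx v$, since a polynomial over $\Q$ is determined by its values.
\end{itemize}

\section{Pairs and $P$-derivations}\label{sec:general}

Throughout this section the rule $P$ is arbitrary.

\begin{definition}[Pairs]
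  For a prealgebra $A$, let $\D A$ be the vector space $A \times A$ with the multiplication
  \[
    (x, \dot x)(y, \dot y) := \bigl(xy,\ P(x, \dot x, y, \dot y)\bigr).
  \]
  A \emph{$P$-derivation} of $A$ is a linear map $d : A \to A$ such that $d(fg) = P(f, df, g, dg)$ for all $f, g \in A$. Equivalently, $f \mapsto (f, df)$ is a homomorphism $A \to \D A$.
\end{definition}

\begin{example}
  For the Hadamard rule, $\D\Q$ is the ring $\Q \times \Q$ and $P$-derivations are endomorphisms. For the shuffle rule, $\D\Q$ is $\Q[t]/(t^2)$ and $P$-derivations are ordinary derivations.
\end{example}

\begin{lemma}[Pair lemma]\label{lem:pairs}
  Let $A$ be \BAC. Then $\D A$ is \BAC\ if, and only if, \eqref{eq:add}, \eqref{eq:assoc}, and \eqref{eq:comm} hold as laws in $A$.
\end{lemma}
\begin{proof}
  Write the three \BAC\ laws for the pairs $(x, \dot x)$, $(y, \dot y)$, $(z, \dot z)$. Their first components are the \BAC\ laws of $A$. Their second components are, symbol for symbol, the three identities.
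\end{proof}

Iterating the construction yields prealgebras $\Q, \D\Q, \D^2\Q, \dots$, where an element of $\D^n\Q$ is a tuple of $2^n$ rationals. For maps $(d_a)_{a \in \Sigma}$ from a set to itself, put $d_\e f := f$ and $d_{aw} f := d_w(d_a f)$. The next lemma will be applied twice, to series and to automata.

\begin{lemma}[Iteration lemma]\label{lem:iteration}
  Let $A$ be a prealgebra with a homomorphism $F : A \to \Q$ and $P$-derivations $(d_a)_{a \in \Sigma}$. For $w \in \Sigma^*$ define $h_w : A \to \D^{|w|}\Q$ by
  \[
    h_\e f := F f, \qquad h_{aw} f := \bigl(h_w f,\ h_w(d_a f)\bigr).
  \]
  Then $h_w$ is a homomorphism, and the last coordinate of $h_w f$ is $F(d_w f)$.
\end{lemma}
\begin{proof}
  Both claims hold for $\e$. Assume them for $w$ and write $h := h_w$. The map $h_{aw}$ is linear, and since $h$ commutes with the evaluation of $P$,
  \begin{align*}
    h_{aw}(fg)
      &= \bigl(h(fg),\ h\,P(f, d_a f, g, d_a g)\bigr) \\
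      &= \bigl(hf \cdot hg,\ P(hf, h d_a f, hg, h d_a g)\bigr)
       = h_{aw} f \cdot h_{aw} g.
  \end{align*}
  The last coordinate of $h_{aw} f$ is that of $h_w(d_a f)$, namely $F(d_w d_a f) = F(d_{aw} f)$.
\end{proof}

\section{Commutative algebras of series}\label{sec:special}

\subsection{\BAC\ $P$-products}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
  The equations~\eqref{eq:rule} say that $Ff := f(\e)$ is a homomorphism $\series\Q \to \Q$ and that each $\delta_a$ is a $P$-derivation. Lemma~\ref{lem:iteration} thus provides homomorphisms $h_w : \series\Q \to \D^{|w|}\Q$, and the last coordinate of $h_w f$ is $f(w)$.

  For the ``only if'' direction, let $\series\Q$ be \BAC\ and pick a letter $a$. The homomorphism $h_a : f \mapsto (f(\e), f(a))$ is onto, so $\D\Q$ is \BAC\ by (F1). By Lemma~\ref{lem:pairs} and (F3), $P$ is special.

  For the ``if'' direction, let $P$ be special. By (F3) and Lemma~\ref{lem:pairs}, $\D A$ is \BAC\ whenever $A$ is, so every $\D^n\Q$ is \BAC. The homomorphism
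  \[
    H : \series\Q \to \prod_{w \in \Sigma^*} \D^{|w|}\Q, \qquad Hf := (h_w f)_{w \in \Sigma^*},
  \]
  is injective, because every coefficient $f(w)$ is a coordinate of $Hf$. By (F1), $\series\Q$ is \BAC.
\end{proof}

The classification is now a question about a two-dimensional algebra.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
  By Theorem~\ref{thm:char}, Lemma~\ref{lem:pairs}, and (F3), the $P$-product is \BAC\ iff $\D\Q$ is. The multiplication of $\D\Q$ is bilinear and commutative iff $P$ defines a symmetric bilinear form on $\Q^2$. By (F3), this means that $P \approx \alpha\, xy + \beta\, (x \dot y + \dot x y) + \gamma\, \dot x \dot y$ for some $\alpha, \beta, \gamma \in \Q$. In that case the basis vectors $e := (1, 0)$ and $t := (0, 1)$ multiply as
  \[
    ee = e + \alpha t, \qquad et = te = \beta t, \qquad tt = \gamma t.
  \]
  The expression $(xy)z - x(yz)$ is trilinear and, by commutativity, changes sign when $x$ and $z$ are swapped. So it vanishes identically iff it vanishes for $x = e$, $z = t$, and $y \in \{e, t\}$. Since
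  \[
    (ee)t - e(et) = (\beta + \alpha\gamma - \beta^2)\, t
    \qquad\text{and}\qquad
    (et)t - e(tt) = 0,
  \]
  associativity amounts to $\alpha\gamma = \beta(\beta - 1)$.
\end{proof}

\subsection{Polynomial $P$-automata}\label{sec:automata}

From now on the $P$-product is \BAC. Thus $P$ is special, and $\D$ preserves the \BAC\ property. Let $X$ be a set of variables and $R := \Q[X]_0$.

\begin{lemma}[Extension]\label{lem:extension}
  Every map $d : X \to R$ extends to a unique $P$-derivation of $R$. Its value at $p$ is the second component of $p$ evaluated in $\D R$ at the pairs $(x, dx)$.
\end{lemma}
\begin{proof}
  As $\D R$ is \BAC, by (F2) the map $x \mapsto (x, dx)$ extends to a unique homomorphism $R \to \D R$. Its first component is an endomorphism of $R$ fixing $X$, hence the identity. Finally, $P$-derivations are precisely the second components of homomorphisms $R \to \D R$ whose first component is the identity.
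\end{proof}

A \emph{polynomial $P$-automaton} is given by a set $X$ with an initial variable $x_1 \in X$, an output map $F : X \to \Q$, and transition maps $\Delta_a : X \to R$ for $a \in \Sigma$. It is \emph{finite-variable} when $X$ is finite. Extend $F$ to a homomorphism $R \to \Q$ by (F2), and each $\Delta_a$ to a $P$-derivation by Lemma~\ref{lem:extension}. For finite $X$ these extensions are computable. A state $p \in R$ recognises the series
\[
  \sem p (w) := F(\Delta_w p) \qquad (w \in \Sigma^*),
\]
which depends linearly on $p$, and the automaton recognises $\sem{x_1}$.

\subsection{The equivalence algorithm}

For $G \subseteq R$, let $\ideal G \subseteq R$ be the ideal of $\Q[X]$ generated by $G$. Call $G$ \emph{closed} if $\Delta_a g \in \ideal G$ for all $g \in G$ and $a \in \Sigma$.

\begin{lemma}[Zeroness]\label{lem:zero}
  If $G$ is closed and $F$ vanishes on $G$, then $\sem g = 0$ for all $g \in G$.
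\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:iteration} to $R$, $F$, and $(\Delta_a)_{a \in \Sigma}$. Since $\sem g(w)$ is a coordinate of $h_w g$, it suffices to show that every $h_w$ vanishes on $G$. For $h_\e = F$ this is the hypothesis. If $h_w$ vanishes on $G$, then it vanishes on $\ideal G$, being a homomorphism into a \BAC\ algebra. (Indeed, $h_w((c + r)g) = c\, h_w g + h_w r \cdot h_w g = 0$ for $c \in \Q$, $r \in R$, and $g \in G$.) Hence $h_{aw} g = (h_w g,\ h_w(\Delta_a g)) = 0$ for all $g \in G$.
\end{proof}

We use Hilbert's basis theorem~\cite[Ch.~2, \S5]{CLO15} in this form: if $X$ is finite, then every ascending chain of ideals of $\Q[X]$ is eventually constant.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
  Take the disjoint union of the two automata. By the formula in Lemma~\ref{lem:extension}, their states recognise the same series as before. So we must decide whether $\sem p = 0$, where $p$ is the difference of the two initial variables.

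  Consider the finite, computable sets $G_n := \{\Delta_w p : |w| \leq n\}$. By Hilbert's theorem, $\ideal{G_n} = \ideal{G_{n+1}}$ for some $n$, and then $G_n$ is closed because $\Delta_a G_n \subseteq G_{n+1}$. We can therefore find a closed $G_n$ by enumerating all numbers $n$ together with all families of polynomials $q_{a,g,g'} \in \Q[X]$, until
  \[
    \Delta_a g = \sum_{g' \in G_n} q_{a,g,g'} \cdot g' \qquad \text{for all } a \in \Sigma \text{ and } g \in G_n.
  \]
  Now evaluate $F$ on $G_n$. If some value is nonzero, it is a nonzero coefficient of $\sem p$. Otherwise $\sem p = 0$ by Lemma~\ref{lem:zero}, since $p \in G_n$.
\end{proof}

The main results are now proved. We close the section with three complements.

\begin{remark}[Complexity]
  Exhaustive search was chosen to keep the proof elementary. Testing $G_0, G_1, \dots$ for closedness with an ideal membership algorithm gives back the procedure of~\cite{Cle26}, so nothing is lost in complexity.
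\end{remark}

\begin{remark}[Term automata, invariance, and the homomorphism property]\label{rem:terms}
  In~\cite{Cle26} there are also automata whose states are terms. Their transitions $\tilde\Delta_a$ are extended from variables by recursion, linearly and by $\tilde\Delta_a(uv) := P(u, \tilde\Delta_a u, v, \tilde\Delta_a v)$. Let $\pi$ map a term to its polynomial, and put $\Delta_a x := \pi(\tilde\Delta_a x)$. As $\Delta_a$ obeys the same recursion, induction on $u$ gives $\pi(\tilde\Delta_a u) = \Delta_a(\pi u)$. Hence $\tilde\Delta_a$ respects $\approx$. Moreover, with the same outputs the two automata recognise the same series, so Theorem~\ref{thm:dec} covers term automata too.

  Next, $\sem p(\e) = Fp$ and $\delta_a \sem p = \sem{\Delta_a p}$ give $h_w \sem p = h_w p$ by induction on $w$, where the two maps $h_w$ are those of $\series\Q$ and of $R$. Thus $p \mapsto H\sem p$ is a homomorphism. Since $H$ is an injective homomorphism, $p \mapsto \sem p$ is a homomorphism as well.
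\end{remark}

\begin{remark}[Input-dependent rules]\label{rem:letters}
  Suppose that in~\eqref{eq:rule} and in the automata each letter $a$ has its own rule $P_a$, with pair construction $\D_a$. Lemma~\ref{lem:iteration} holds with the same proof, $h_{a_1 \cdots a_n}$ now taking values in $\D_{a_1} \cdots \D_{a_n} \Q$. The proofs above then show that the product is \BAC\ iff every $P_a$ is special, and that equivalence is decidable in this case.
\end{remark}

\section{Future work}\label{sec:future}

\paragraph{Mechanisation.}
Most results of~\cite{Cle26} have been checked in Agda, while the proofs given here have not been machine-checked. It would be useful to know how much of that development can be replaced by Lemmas~\ref{lem:pairs} and~\ref{lem:iteration}.

\paragraph{Richer rule formats.}
The rule for the concatenation product, $\delta_a(f * g) = \delta_a f * g + f(\e)\, \delta_a g$, mentions a constant term and so lies outside~\eqref{eq:rule}. Pairs still make sense for such rules, over prealgebras equipped with a homomorphism to $\Q$. However, $\Q$ cannot tell an element from its constant term, so (F3) would need a substitute.

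\end{document}
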